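\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}
\def\ot{\otimes}
\def\va{\varepsilon}
\def\un{\underline}
\def\ov{\overline}
\def\tr{\triangleright}
\def\cop{^{\rm cop}}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\ad{{\rm ad}}
\def\Hom{{\rm Hom}}
\def\Ker{{\rm Ker}\,}
\def\YD{{}_{U\cop}^{U\cop}\mathcal{YD}}
\def\0{_{(0)}}
\def\1{_{(1)}}

\begin{document}
\title[Braided Hopf algebras on products]
{Braided Hopf algebras on products of sub-Hopf algebras of a coquasitriangular Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

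\begin{abstract}
Let $A$ and $X$ be sub-Hopf algebras of an arbitrary coquasitriangular Hopf algebra $H$. Beattie and Bulacu made $A$ and $X$ into braided Hopf algebras in a common Yetter-Drinfeld category. We determine exactly when these structures extend to the product $AX$, and exactly when the underlying projections of generalized quantum doubles extend. For the proof we show that $H$ is faithfully flat over every sub-Hopf algebra and that $A\ot_{A\cap X}X\cong AX$. We also classify the ad-costable biideals of the braided Hopf algebra attached to $X$, and prove that $H$ is factorizable if and only if its M\"uger center is trivial. No finiteness or cosemisimplicity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

A quasitriangular structure on a finite dimensional Hopf algebra gives a projection of its Drinfeld double. By Radford's theorem \cite{rad} the double is then a biproduct, whose braided factor was computed by Majid \cite{majd}. Beattie and Bulacu \cite{bb} found a version of this theory for a coquasitriangular (CQT) Hopf algebra $(H,\sigma)$ of any dimension. For sub-Hopf algebras $A,X\subseteq H$, the functionals $r_a=\sigma(a,-)$ and $l_x=\sigma(-,x)$ generate a sub-Hopf algebra $H_{X,A}$ of the finite dual $H^0$. Their main construction \cite[4.6--4.8]{bb} shows that $x\mapsto l_{S^{-1}(x)}$ defines a projection of the generalized quantum double $D(H_{X,A}\cop,X)$. Thus $X$ becomes a Hopf algebra $\un X$ in the category of Yetter-Drinfeld modules over $H_{X,A}\cop$. The map $a\mapsto r_a$ likewise gives a Hopf algebra $\un A$ in that category.

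In \cite[Remarks 4.11]{bb} it is pointed out that one would like such a structure on $AX=XA$, but that the obvious map $ax\mapsto r_al_{S^{-1}(x)}$ need not be well defined. The construction of a braided Hopf algebra from a projection has since been extended to all double cross products by Li \cite{li}, whose theorem also covers the transmutations of Habbestad and Neshveyev \cite{hn}. These results take the projection, or an equivalent Hopf algebra map, as given, so they do not settle the problem for $AX$.

Our main result, Theorem \ref{main}, extends the construction of \cite{bb} to $AX$ under a condition which is necessary as well as sufficient. Let $\T\subseteq H$ be the sub-Hopf algebra whose comodules form the M\"uger center of $\M^H$. Then $AX$ is a braided Hopf algebra containing $\un A$ and $\un X$ if and only if the adjoint coaction of $A\cap X$ has coefficients in $\T$. The two projections extend to $D(H_{X,A}\cop,AX)$ if and only if $A\cap X$ itself lies in $\T$. The second condition is strictly stronger than the first. The base $H_{X,A}$ may be enlarged, and then the case $A=k$ is the construction of \cite{bb}.

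Necessity is easy. For sufficiency one must know all linear relations among the products $ax$, and this leads to the question whether $H$ is faithfully flat over its sub-Hopf algebras. The answer is positive for commutative and cocommutative Hopf algebras \cite{tak72}, for cosemisimple ones \cite{ch}, and for Noetherian sub-Hopf algebras of residually finite dimensional Noetherian ones \cite{sk21}. In general it is negative, even when the antipodes are bijective \cite{sk25}. We prove that it is positive for every CQT Hopf algebra; to our knowledge this is new. Related flatness results for simple commutative algebras in certain symmetric tensor categories are due to Coulembier and Sherman \cite{cs}.

Section \ref{prel} fixes notation and states the results we quote. Section \ref{flat} proves faithful flatness (Theorem \ref{ff}). For commutative $H$ this can be done with Fitting ideals \cite[Section 1]{sk07}. Having no determinants, we compare factorial and exponential growth instead. That idea is borrowed from Etingof and Penneys \cite{ep}, who prove a rigidity theorem by counting linearly independent braids. Our count concerns the tensor powers of a presentation matrix.

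In Section \ref{corr} we show that sub-Hopf algebras correspond bijectively to ad-costable right ideal coideals (Theorem \ref{bij}). For commutative $H$ this is Takeuchi's correspondence with normal Hopf ideals \cite{tak72}. We deduce that $A\ot_{A\cap X}X\cong AX$ (Theorem \ref{iso}). Finite analogues appear in \cite[Lemma 7.1]{gr} and \cite[Lemma 4.8]{sh}, and isomorphism theorems under faithful (co)flatness assumptions appear in \cite{na}. The main theorem is proved in Section \ref{glue}.

Section \ref{str} returns to $\un X$ and describes its quotients and its natural map into $H^0$. As a consequence, $H$ is factorizable if and only if $\T=k$. For finite dimensional $H$ over an algebraically closed field this is a case of Shimizu's theorem on braided finite tensor categories \cite{sh}. Finally, Section \ref{ex} uses ${\rm SL}_q(N)$ to show that all cases allowed by the main theorem occur.

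\section{Preliminaries}\label{prel}

The ground field $k$ is arbitrary. We write $\Delta(h)=h_1\ot h_2$, denote right coactions by $v\mapsto v\0\ot v\1$, and put $K^+=K\cap\Ker\va$. General references are \cite{maj,sw}.

\subsection{Coquasitriangular Hopf algebras}
From now on $(H,\sigma)$ is a CQT Hopf algebra. So $\sigma$ is a convolution invertible form with $\sigma(hh',g)=\sigma(h,g_1)\sigma(h',g_2)$, $\sigma(g,hh')=\sigma(g_2,h)\sigma(g_1,h')$ and
\begin{equation}\label{cqt}
\sigma(h_1,g_1)h_2g_2=g_1h_1\sigma(h_2,g_2).
\end{equation}
The antipode is bijective and $\sigma^{-1}(h,g)=\sigma(Sh,g)=\sigma(h,S^{-1}g)$; see \cite{doi}. Sub-Hopf algebras and tensor products of CQT Hopf algebras are CQT, as is $(H\cop,\sigma^{-1})$. The category $\M^H$ has the braiding $c(v\ot w)=\sigma(v\1,w\1)w\0\ot v\0$.

The form $\tau(h,g)=\sigma^{-1}(g,h)$ is a second CQT structure on $H$. We obtain Hopf algebra maps $\gamma_\sigma,\gamma_\tau:H\to (H^0)\cop$, where
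\[
\gamma_\sigma(h)=\sigma(h,-)=r_h,\qquad \gamma_\tau(h)=\tau(h,-)=l_{S^{-1}(h)}.
\]
Let $\T$ be the largest subcoalgebra of $H$ on which $\gamma_\sigma=\gamma_\tau$. It is a sub-Hopf algebra. Its comodules are those whose double braiding with every $H$-comodule is trivial.

The adjoint coaction is $\ad(h)=h_2\ot S(h_1)h_3$, and a subspace $I$ is \emph{ad-costable} if $\ad(I)\subseteq I\ot H$. With this coaction $H$ is a coalgebra in $\M^H$, and the structure map $V\to V\ot H$ of any right comodule is a morphism in $\M^H$. For a sub-Hopf algebra $Z$, let $Z_\ad$ be the coefficient coalgebra of $(Z,\ad)$, that is, the least subspace with $\ad(Z)\subseteq Z\ot Z_\ad$.

\subsection{Generalized quantum doubles with a projection}\label{dbl}
We recall \cite[3.1, 3.4, 3.6--3.8]{bb}. Let $U,V$ be Hopf algebras with bijective antipodes and a Hopf pairing $\langle\,,\rangle$. Let $D(U\cop,V)=U\cop\ot V$ be their generalized quantum double \cite{dt}. The Hopf algebra projections of $D(U\cop,V)$ onto $U\cop$ are the maps $m\ot y\mapsto m\gamma(y)$, where $\gamma:V\to U\cop$ is a bialgebra map such that
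\begin{equation}\label{adm}
\langle m_1,y_2\rangle\gamma(y_1)m_2=\langle m_2,y_1\rangle m_1\gamma(y_2)
\qquad(m\in U,\ y\in V).
\end{equation}
We call such a $\gamma$ \emph{admissible}. The map $\theta(y)=\gamma(S^{-1}y_2)\ot y_1$ identifies $V$ with the algebra of coinvariants of the projection. This makes $V$ into a Hopf algebra $\un V$ in $\YD$, with $D(U\cop,V)\cong\un V\times U\cop$. The unit and counit are unchanged, and
\begin{align}
m\tr y&=\langle m,S^{-1}(y_1)S^{-2}(y_3)\rangle y_2,\qquad
\lambda(y)=\gamma(S^{-1}(y_3)y_1)\ot y_2,\label{yd}\\
x\cdot y&=\langle\gamma(y_2),S(x_1)x_3\rangle x_2y_1=(\gamma(S^{-2}y_2)\tr x)\,y_1,\label{mul}\\
\un\Delta(y)&=\langle\gamma(S(y_4)y_6),S^{-1}(y_3)y_1\rangle y_2\ot y_5,\label{com}\\
\un S(y)&=\langle\gamma(y_4),y_1S(y_3)\rangle S(y_2).\label{ant}
\end{align}
If $Y\subseteq V$ is a $U$-submodule and $C\subseteq V$ is a subcoalgebra, then
\begin{equation}\label{xi}
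Y\ot C\to Y\ot C,\qquad x\ot y\mapsto \gamma(S^{-2}y_2)\tr x\ot y_1
\end{equation}
is bijective; its inverse has $S^{-1}$ in place of $S^{-2}$. In particular $Y\cdot C=YC$.

For the evaluation pairing, $\gamma_\sigma$ satisfies (\ref{adm}) for all $m\in H^0$ and $y\in H$. Indeed, evaluating (\ref{adm}) at an element of $H$ gives $m$ applied to (\ref{cqt}). The same holds for $\gamma_\tau$.

\subsection{Relative Hopf modules}
We use two further results. The first is \cite[Theorem 1]{tak79}, applied to $H^{\rm op,cop}$.

\begin{theorem}[Takeuchi]\label{tak}
Suppose that $H$ is right faithfully flat over a sub-Hopf algebra $K$, and let $\pi:H\to Q=H/K^+H$ be the quotient map. Then $K=\{h\mid h_1\ot\pi(h_2)=h\ot\pi(1)\}$, and $M\mapsto M/K^+M$ is an equivalence ${}^H_K\M\to{}^Q\M$.
\end{theorem}

In this situation every finite dimensional left $Q$-comodule is a quotient of a finite dimensional left $H$-comodule. By duality, every finite dimensional right $Q$-comodule embeds in a finite dimensional right $H$-comodule.

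The second is the finite dimensional case of \cite[Theorem 3.5, Proposition 3.7]{sk07}. The weak finiteness hypothesis made there holds because residually finite dimensional algebras are weakly finite.

\begin{theorem}[Skryabin]\label{skr}
Let $\ov H$ be a residually finite dimensional Hopf algebra and $E$ a finite dimensional right $\ov H$-comodule algebra. Suppose that some maximal ideal of $E$ contains no nonzero costable ideal. Then $0$ and $E$ are the only costable ideals, and every object of $\M^{\ov H}_E$ is a projective $E$-module.
\end{theorem}

\section{Faithful flatness over sub-Hopf algebras}\label{flat}

Let $L$ be a CQT Hopf algebra and $R$ a commutative algebra in the braided category $\M^L$. Each $Y\in\M^L_R$ is an $R$-bimodule, the left action being $c_{R,Y}$ followed by the right action. A colinear map is left $R$-linear if and only if it is right $R$-linear, and $(\M^L_R,\ot_R)$ is a monoidal category \cite{pa}.

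For $V\in\M^L$ put $F(V)=V\ot R$, and identify $V$ with $V\ot1$. The bimodule $F(V)$ is free on $V$ on both sides, since $c_{R,V}:R\ot V\to F(V)$ is an isomorphism of left modules. We have $F(V)\ot_RY=V\ot Y$, and in particular $F(V)\ot_RF(W)=F(V\ot W)$. There is also an isomorphism in $\M^L_R$, natural in $Y$,
\[
e_{Y,W}:Y\ot_RF(W)\to F(W)\ot_RY,\qquad y\ot_Rw\mapsto c_{Y,W}(y\ot w).
\]
For $Y=F(V)$ it equals $F(c_{V,W})$.

\begin{lemma}\label{count}
Assume that $0$ and $R$ are the only costable right ideals of $R$. Let $V,W\in\M^L$ be finite dimensional, let $\phi:F(W)\to F(V)$ be a morphism in $\M^L_R$, and let $p:F(V)\to M$ be its cokernel. If $m\in M$ is nonzero and coinvariant, then some right $R$-linear map $M\to R$ is nonzero at $m$.
\end{lemma}

\begin{proof}
Suppose not. Then every right $R$-linear map from $M$ to a free module kills $m$, and in particular $W\neq0$. The map $g:R\to M$, $r\mapsto mr$, is a nonzero morphism in $\M^L_R$, so it is injective.

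Write $V^n$ for $V^{\ot n}$, and let $\phi^n:F(W^n)\to F(V^n)$ be the $n$th tensor power of $\phi$ over $R$. Put $d_n=\dim_k\phi^n(W^n)$, so that $d_0=1$ and $d_n\leq(\dim W)^n$. We will prove that
\begin{equation}\label{growth}
(n+1)\,d_n\leq(\dim W)\,d_{n+1}\qquad(n\geq0).
\end{equation}
This gives $n!\leq(\dim W)^{2n}$ for all $n$, which is impossible.

Fix $n$. For $0\leq j\leq n$ and $Y\in\M^L_R$, let $t_j^Y$ be the morphism
\[
(\phi^j\ot_R1\ot_R\phi^{n-j})(1\ot_Re^{-1}_{Y,W^{n-j}}):
W^n\ot Y\to F(V^j)\ot_RY\ot_RF(V^{n-j}).
\]
It is natural in $Y$. Let $x\in W^n$ and $w\in W$. Naturality with respect to $\phi$ and to $g$ gives
\begin{align}
t_j^{F(V)}(x\ot\phi(w))&=\phi^{n+1}\big((1\ot c^{-1}_{W,W^{n-j}})(x\ot w)\big),\label{n1}\\
t_j^M(x\ot m)&=(1\ot_Rg\ot_R1)\,\phi^n(x).\label{n2}
\end{align}
For $\mathbf x=(x_0,\dots,x_n)\in(W^n)^{\oplus(n+1)}$, define the right $R$-linear map
\[
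\Theta_{\mathbf x}:F(V)\to F(V^{n+1}),\qquad
\Theta_{\mathbf x}(y)=\sum_{i=0}^nt_i^{F(V)}(x_i\ot y).
\]
By (\ref{n1}), the $k$-linear map $\alpha:\mathbf x\mapsto\Theta_{\mathbf x}\phi|_W$ takes values in the space $\Hom_k(W,\phi^{n+1}(W^{n+1}))$. Its rank is therefore at most $(\dim W)d_{n+1}$.

Let $\alpha(\mathbf x)=0$. Then $\Theta_{\mathbf x}$ factors through $M$, so $\Theta_{\mathbf x}(y)=0$ for any $y$ with $p(y)=m$. Apply $p$ to the $(j+1)$st factor of $F(V)\ot_R\cdots\ot_RF(V)$ in this equation. The terms with $i\neq j$ vanish, because they have $\phi$ in that position and $p\phi=0$. By naturality, what remains is $t_j^M(x_j\ot m)=0$. The map $1\ot_Rg\ot_R1$ in (\ref{n2}) is injective, as the two outer factors are free. Hence $\phi^n(x_j)=0$ for every $j$. So the rank of $\alpha$ is at least $(n+1)d_n$, which proves (\ref{growth}).
\end{proof}

\begin{theorem}\label{ff}
A CQT Hopf algebra $H$ is left and right faithfully flat over every sub-Hopf algebra $K$.
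\end{theorem}

\begin{proof}
Take $L=(H\cop,\sigma^{-1})\ot(H,\sigma)$, so that $\M^L$ is the category of $H$-bicomodules. By (\ref{cqt}) we have $hg=\sigma^{-1}(h_1,g_1)g_2h_2\sigma(h_3,g_3)$. This says that $H$, and hence $K$, is commutative in $\M^L$. By the fundamental theorem on Hopf modules, $R=K$ satisfies the assumption of Lemma \ref{count}.

Let $V,W\in\M^L$ be finite dimensional and let $\phi:V\ot K\to W\ot K$ be a morphism in $\M^L_K$. We claim that its cokernel is a projective right $K$-module. Denote the extension $V\ot H\to W\ot H$ by $\phi$ as well. For $R=K$ or $H$ we have identifications of comodules
\[
\Hom_R(F(V),F(W))=F(W)\ot V^*\cong F(W)\ot_RF(V^*)=F(W\ot V^*),
\]
where $\Hom_R$ denotes right linear maps. They are compatible with $K\subseteq H$, the left action of $R$ becomes $(r\xi)(y)=r\xi(y)$, and $\phi$ becomes a coinvariant element. Since $\phi$ is a colinear bimodule map, the map
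\[
\psi_R:F(V\ot W^*)\to F(W\ot V^*),\qquad \xi\mapsto\phi\xi\phi,
\]
is colinear and left $R$-linear. So it is a morphism in $\M^L_R$, and $\psi_H=\psi_K\ot_KH$.

Over $H$, the cokernel of $\phi$ is a right Hopf module, hence free. Thus the image of $\phi$ is a projective direct summand, and so $\phi\in{\rm Im}\,\psi_H$. Suppose that $\phi\notin{\rm Im}\,\psi_K$. Lemma \ref{count}, applied to $\psi_K$, gives a right $K$-linear functional which kills ${\rm Im}\,\psi_K$ but not $\phi$. Its extension to $H$ kills ${\rm Im}\,\psi_H$ but not $\phi$, a contradiction. Therefore $\phi=\phi\xi\phi$ with $\xi$ defined over $K$. Now $\phi\xi$ is an idempotent with the same image as $\phi$, and the claim follows.

Every object of $\M^L_K$ is a directed union of quotients of objects $W\ot K$ with $\dim W<\infty$, and each such quotient is a direct limit of cokernels as above. So all objects are flat right $K$-modules. In particular $H$ and $H/K$ are flat, whence $H$ is right faithfully flat. The antipode, which is bijective on $H$ and on $K$, gives the left version.
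\end{proof}

\section{Ad-costable coideals and products of sub-Hopf algebras}\label{corr}

We first need a weak form of Clifford's theorem. Theorem \ref{skr} applies only to a quotient of $H$, and we use $\sigma$ to pass from that quotient back to $H$.

\begin{lemma}\label{cliff}
Let $E$ be a finite dimensional right $H$-comodule algebra and $V$ a finite dimensional simple object of $\M^H_E$. Then every composition factor of the $E$-module $V$ is a quotient of $V$.
\end{lemma}

\begin{proof}
The Hopf algebra $\ov H=H/(H^0)^\perp$ is residually finite dimensional. Call a subspace of $E$ or $V$ \emph{stable} if it is an $\ov H$-subcomodule or, equivalently, an $H^0$-submodule.

For each maximal ideal of $E$, take the largest stable ideal contained in it. Let $P_1,\dots,P_s$ be the distinct ideals so obtained. Their intersection is nilpotent. By Theorem \ref{skr} they are maximal stable ideals, hence pairwise comaximal, and $V/VP_i$ is projective over $E/P_i$. If this module is nonzero, then its trace ideal is nonzero and stable, so it is a generator.

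Let $P$ be the intersection of the $P_i$ with $VP_i\neq V$. Let $J$ be the product of the others, in any order, with $J=E$ if there are none. Then $VJ=V$, the ideal $PJ$ is nilpotent, and $V/VP$ is a nonzero generator over $E/P$. Choose $n\geq1$ such that $P_\infty=P^n$ is idempotent. We will show that $P_\infty$ is an $H$-subcomodule.

Let $\E=E\ot H$ be the braided tensor product algebra in $\M^H$, so that
\[
(y\ot h)(e\ot g)=\sigma(h_2,e\1)\,ye\0\ot h_1g.
\]
The same formula makes $\V=V\ot H\cong V\ot_E\E$ a right $\E$-module. For $y$ in $E$ or $V$ put $\kappa(y)=y\0\ot S(y\1)$. For a stable subspace $Y$ put $Y^\flat=Y\ot H$ and $Y^\sharp=\kappa(Y)H$. Since $y\ot h=\kappa(y\0)y\1h$, we have $E^\sharp=\E$ and $V^\sharp=\V$.

Relation (\ref{cqt}) implies $h_1S(g_2)\sigma(h_2,g_1)=S(g_1)h_2\sigma(h_1,g_2)$. This gives the first of the identities
\[
h\,\kappa(e)=\sigma(h_1,e\1)\kappa(e\0)h_2,\qquad
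\kappa(y)\kappa(e)=\sigma^{-1}(y\1,e\1)\kappa(y\0e\0),
\]
and the first implies the second. Let $Y$ and $Y'\subseteq E$ be stable. Fixing either argument of $\sigma^{\pm1}$ gives an element of $H^0$. Hence the mutually inverse operators $y\ot e\mapsto\sigma^{\pm1}(y\1,e\1)y\0\ot e\0$ preserve $Y\ot Y'$. It follows that
\[
Y^\sharp Y'^\sharp=(YY')^\sharp,\qquad\text{and clearly}\qquad Y^\flat Y'^\flat=(YY')^\flat .
\]
In particular, both operations send stable ideals to ideals of $\E$.

Now $\V J^\sharp=\V$. Since $E/P$ is a quotient of a sum of copies of $V$, the module $\E/P^\flat$ is a quotient of a sum of copies of $\V$. Hence $J^\sharp+P^\flat=\E$, and so $J^\sharp+P_\infty^\flat=\E$. Multiplying by $P_\infty^\sharp$ we find
\[
P_\infty^\sharp\subseteq(PJ)^\sharp+P_\infty^\flat .
\]
Thus the image of $P_\infty^\sharp$ in $\E/P_\infty^\flat$ is nilpotent. It is also idempotent, so it is zero. This means $\kappa(P_\infty)\subseteq P_\infty\ot H$. As $S$ is bijective, $P_\infty$ is an $H$-subcomodule.

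Consequently $VP_\infty$ is a proper subobject of $V$, so it is zero. Every composition factor of $V$ is then a simple $E/P$-module, and hence a quotient of the generator $V/VP$.
\end{proof}

\begin{theorem}\label{bij}
The map $K\mapsto K^+H$ is a bijection from the sub-Hopf algebras of $H$ to the ad-costable subspaces $I$ which are both right ideals and coideals. Its inverse sends $I$ to the largest subcoalgebra whose elements satisfy $h-\va(h)1\in I$.
\end{theorem}

\begin{proof}
The right ideal coideal $K^+H$ is ad-costable, since $\ad(K^+)\subseteq K^+\ot K$ and $\ad(xh)=x_2h_2\ot S(h_1)S(x_1)x_3h_3$.

Conversely, given $I$, let $\pi:H\to Q=H/I$ be the quotient map and put
\[
K=\{h\in H\mid h_1\ot\pi(h_2)=h\ot\pi(1)\}.
\]
This is a left coideal subalgebra. It is also a right coideal, being the equalizer of two colinear maps $H\to H\ot Q$, where $H$ has the regular coaction and $Q$ the adjoint one. So $K$ is the largest subcoalgebra on which $\pi=\va(-)\pi(1)$. For $x\in K$ we have $\pi(Sx)=\pi(x_1)S(x_2)=\va(x)\pi(1)$, whence $S(K)\subseteq K$. Thus $K$ is a sub-Hopf algebra and $K^+H\subseteq I$. If $I$ comes from a sub-Hopf algebra, then Theorems \ref{ff} and \ref{tak} show that $K$ is that sub-Hopf algebra. It remains to prove that $Q'=H/K^+H\to Q$ is injective. We begin with two observations.

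(a) \emph{A $Q$-colinear map $f:V\to W$ between finite dimensional right $H$-comodules is $Q'$-colinear.} Give $\Hom_k(V,W)$ its usual $H$-coaction,
\[
f\0(v)\ot f\1=f(v\0)\0\ot f(v\0)\1S(v\1).
\]
Since $I$ is a right ideal, $f$ is $Q$-colinear if and only if $f\0\ot\pi(f\1)=f\ot\pi(1)$. This equation forces $f\0\ot f\1\in\Hom_k(V,W)\ot K$, which gives the corresponding equation for $Q'$.

(b) \emph{Every simple right $Q$-comodule $N$ is a quotient of a simple $H$-comodule.} As $N$ embeds in $Q$ and $\pi$ is onto, $N$ is a composition factor over $Q$ of a simple $H$-comodule $V$. Let $C\subseteq Q$ be the image of the coefficient coalgebra of $V$. Under $\ad$ it is a finite dimensional coalgebra in $\M^H$, and $V$ is a right $C$-comodule in $\M^H$. Give $E=(C^*)^{\rm op}$ the coaction for which evaluation $C\ot E\to k$ is colinear. Then $E$ is an algebra in $\M^H$, and $V\in\M^H_E$ via $ve=v\0\,e(\pi(v\1))$. Now apply Lemma \ref{cliff}.

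Let $Y$ be a finite dimensional right $Q'$-comodule. By Theorems \ref{ff} and \ref{tak}, it embeds in a finite dimensional $H$-comodule $W$. By (b), any simple $Q$-subcomodule $N\subseteq Y$ is the image of a $Q$-colinear map $V\to W$ with $V$ a simple $H$-comodule. So $N$ is a $Q'$-subcomodule, by (a). Passing to $Y/N$ and using induction on $\dim Y$, we see that every $Q$-subcomodule of $Y$ is a $Q'$-subcomodule. By local finiteness the same holds for $Y=Q'$. Hence $\Ker(Q'\to Q)$ is a right coideal of $Q'$. The counit vanishes on it, so it is zero.
\end{proof}

\begin{theorem}\label{iso}
Let $A,X$ be sub-Hopf algebras of $H$ and $Z=A\cap X$. Then multiplication $A\ot_ZX\to AX$ is bijective.
\end{theorem}

\begin{proof}
Multiplication $A\ot_ZX\to H$ is a morphism in ${}^H_A\M$. The equivalence of Theorem \ref{tak} sends it to the natural map $X/Z^+X\to H/A^+H$. So it is enough to show that $X\cap A^+H=Z^+X$. The left side is the kernel of the coalgebra map $X\to H/A^+H$, and is an ad-costable right ideal coideal of $X$. By Theorem \ref{bij} for $H$, the elements of a subcoalgebra of $X$ all satisfy $x-\va(x)1\in A^+H$ exactly when that subcoalgebra lies in $A$. The largest such subcoalgebra is $Z$, so Theorem \ref{bij} for $X$ gives the equality.
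\end{proof}

\section{The braided Hopf algebra $\un{AX}$}\label{glue}

Fix sub-Hopf algebras $A,X$ of $H$ and put $Z=A\cap X$. Let $U$ be any sub-Hopf algebra of $H^0$ which has bijective antipode and contains $H_{X,A}=\gamma_\sigma(A)\gamma_\tau(X)$; for instance, $U=H_{X,A}$. The admissible maps $\gamma_\sigma|_A$ and $\gamma_\tau|_X$ give projections $\pi_A$ of $D(U\cop,A)$ and $\pi_X$ of $D(U\cop,X)$. The resulting Hopf algebras in $\YD$ are the objects $\un A$ and $\un X$ of \cite{bb}.

In this section $V$ denotes the double $D(A,X)$ for the skew pairing $\sigma$. It is the coalgebra $A\ot X$, with Hopf algebra embeddings $i_A,i_X$ and cross relations
\[
\sigma(a_2,x_2)\,i_X(x_1)i_A(a_1)=\sigma(a_1,x_1)\,i_A(a_2)i_X(x_2).
\]
Its antipode is bijective, and multiplication $\mu:V\to AX$ is a Hopf algebra surjection \cite{dt}. We pair $U$ with $V$ by $\langle m,y\rangle=m(\mu(y))$.

\begin{lemma}\label{Gam}
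The map $\Gamma:V\to U\cop$, $a\ot x\mapsto r_al_{S^{-1}(x)}$, is admissible. Hence $\un V$ is a Hopf algebra in $\YD$, with sub-Hopf algebras $\un A$ and $\un X$.
\end{lemma}

\begin{proof}
Clearly $\Gamma$ is a coalgebra map. Relation (\ref{adm}) for $\gamma_\tau$ and $m=r_a$ reads
\[
\sigma(a_2,x_2)\gamma_\tau(x_1)r_{a_1}=\sigma(a_1,x_1)r_{a_2}\gamma_\tau(x_2),
\]
so $\Gamma$ respects the cross relations. Using (\ref{adm}) first for $\gamma_\tau$ and then for $\gamma_\sigma$, we obtain
\begin{align*}
\langle m_1,a_2x_2\rangle r_{a_1}\gamma_\tau(x_1)m_2
&=\langle m_1,a_2\rangle\langle m_3,x_1\rangle r_{a_1}m_2\gamma_\tau(x_2)\\
&=\langle m_2,a_1x_1\rangle m_1r_{a_2}\gamma_\tau(x_2).
\end{align*}
Thus $\Gamma$ is admissible. The last statement follows from (\ref{yd})--(\ref{ant}).
\end{proof}

The next lemma is a Hopf algebra counterpart of the description of projective centralizers in braided fusion categories in \cite{dgno}.

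\begin{lemma}\label{cent}
Suppose that $Z_\ad\subseteq\T$, and let $\beta=\sigma*\tau^{-1}$. Then, for $z\in Z$ and $h\in H$,
\begin{equation}\label{cc}
\beta(z_1,h)z_2=z_1\beta(z_2,h),\qquad \beta(z,h_1)h_2=h_1\beta(z,h_2).
\end{equation}
Moreover, $\gamma_\sigma(z)\tr y=\gamma_\tau(z)\tr y$ for all $y\in V$.
\end{lemma}

\begin{proof}
Work in the convolution algebra $\Hom(Z\cop,U\ot Z)$, and let $\iota(z)=1\ot z$. For $\gamma=\gamma_\sigma$ or $\gamma_\tau$ we have $(\gamma^{-1}*\iota*\gamma)(z)=\gamma(S^{-1}(z_3)z_1)\ot z_2$. By hypothesis the two values agree. So $f=\gamma_\sigma*\gamma_\tau^{-1}$ commutes with $\iota$; explicitly,
\[
f(z)=\gamma_\sigma(z_2)\gamma_\tau(S^{-1}z_1),\qquad f(z_1)\ot z_2=f(z_2)\ot z_1 .
\]
Therefore $\gamma_\sigma(z)=f(z_2)\gamma_\tau(z_1)=f(z_1)\gamma_\tau(z_2)$. This shows that $f(z)=\beta(z,-)$ and proves the first equality in (\ref{cc}). Since $\sigma$ and $\tau$ both satisfy (\ref{cqt}), we have
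\[
\beta(z_1,h_1)h_2z_2=h_1z_1\beta(z_2,h_2)=h_1\beta(z_1,h_2)z_2 .
\]
Cancelling $z_2$ by means of the antipode gives the second equality. Also,
\[
\Delta\cop f(z)=f(z_2)\ot\gamma_\sigma(z_3)\gamma_\tau(S^{-1}z_1)=f(z_1)\ot f(z_2).
\]
Thus $f(Z)$ is a subcoalgebra of $U$ which is central in $H^*$. For $m\in f(Z)$, the functional $\langle m,S^{-2}(a\ot x)\rangle=m_1(S^{-2}a)m_2(S^{-2}x)$ is then central in $V^*$. By (\ref{yd}),
\[
m\tr y=\langle m_1,S^{-1}y_1\rangle\langle m_2,S^{-2}y_2\rangle y_3=\va(m)y .
\]
The last assertion now follows from $\gamma_\sigma(z)=f(z_1)\gamma_\tau(z_2)$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be any CQT Hopf algebra, and let $A$, $X$, $Z=A\cap X$ and $U$ be as above.
\begin{itemize}
\item[(i)] The space $AX$ has a Hopf algebra structure in $\YD$ in which its subspaces $\un A$ and $\un X$ are sub-Hopf algebras if and only if $Z_\ad\subseteq\T$. In that case there is a unique such structure $\un{AX}$ for which $\mu:\un V\to\un{AX}$ is a morphism. Moreover, $\un A$ and $\un X$ induce the same structure $\un Z$ on $Z$, and the braided multiplication gives an isomorphism
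\[
\un A\ot_{\un Z}\un X\cong\un{AX}.
\]
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] some Hopf algebra projection $D(U\cop,AX)\to U\cop$ extends both $\pi_A$ and $\pi_X$;
\item[(b)] $ax\mapsto r_al_{S^{-1}(x)}$ is a well defined linear map on $AX$;
\item[(c)] $Z\subseteq\T$.
\end{itemize}
When they hold, $D(U\cop,AX)\cong\un{AX}\times U\cop$, and $\un{AX}$ is given by {\rm(\ref{yd})--(\ref{ant})} with $\gamma$ the map in {\rm(b)}.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\nu=(i_A-i_X)|_Z$ and $N_0=\nu(Z)$. Inside $V$ we write $A$ and $X$ for $i_A(A)$ and $i_X(X)$. By Theorem \ref{iso}, $\Ker\mu$ is spanned by the elements $az\ot x-a\ot zx$. Since it is an ideal,
\begin{equation}\label{ker}
\Ker\mu=AN_0X=VN_0V .
\end{equation}

(i) If such a structure exists, then the coactions (\ref{yd}) of $\un A$ and $\un X$ agree on $Z$. This means that $\gamma_\sigma=\gamma_\tau$ on the subcoalgebra $S^{-1}(Z_\ad)$, so $Z_\ad\subseteq\T$.

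Conversely, let $Z_\ad\subseteq\T$. The two structures on $Z$ have the same action, coaction and comultiplication by (\ref{yd}) and (\ref{com}). They have the same multiplication by (\ref{mul}) and Lemma \ref{cent}, and hence the same antipode. So $i_A,i_X:\un Z\to\un V$ are both morphisms of braided Hopf algebras. It follows that $N_0$ is a Yetter-Drinfeld submodule and an $\un S$-stable coideal of $\un V$. Therefore $V\cdot N_0\cdot V$ is a Hopf ideal of $\un V$.

By (\ref{mul}), (\ref{xi}) and Lemma \ref{cent}, for $y\in V$ and $z\in Z$ we have
\[
y\cdot\nu(z)=(\gamma_\sigma(S^{-2}z_2)\tr y)\,\nu(z_1),\qquad
y\,\nu(z)=(\gamma_\sigma(S^{-1}z_2)\tr y)\cdot\nu(z_1).
\]
Thus $Y\cdot N_0=YN_0$ for every $U$-submodule $Y$ of $V$, and this is again a $U$-submodule. By (\ref{xi}), $Y\cdot N_0\cdot C=YN_0C$ for every subcoalgebra $C$. Now (\ref{ker}) becomes
\[
\Ker\mu=A\cdot N_0\cdot X=V\cdot N_0\cdot V .
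\]
So $\Ker\mu$ is a Hopf ideal of $\un V$, and the quotient is the required $\un{AX}$. By (\ref{xi}), the braided multiplication $\un A\ot\un X\to\un V$ is bijective. It carries the span of the elements $a\cdot z\ot x-a\ot z\cdot x$ onto $A\cdot N_0\cdot X$. This gives the stated isomorphism.

(ii) Either (a) or (b) forces $\gamma_\sigma=\gamma_\tau$ on $Z$, which is (c). If (c) holds, then $\Gamma(N_0)=0$. By (\ref{ker}), $\Gamma=\gamma\mu$ for a bialgebra map $\gamma:AX\to U\cop$, so (b) holds. Since $\Gamma$ is admissible and $\mu$ is onto, $\gamma$ is admissible, and (a) follows. For the structure defined by $\gamma$, formulas (\ref{yd})--(\ref{ant}) show that $\mu$ is a morphism. Hence this structure is $\un{AX}$, and the biproduct decomposition is that of Subsection \ref{dbl}.
\end{proof}

\begin{remarks}
(i) Both conditions hold if $A\cap X=k$. Taking $A=k$ and $U=H_{X,A'}$, with $A'$ any sub-Hopf algebra, we get back \cite[4.6--4.8]{bb}.

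(ii) The proof uses only that $\sigma$ and $\tau$ are CQT structures on $H$. So Theorem \ref{main} holds for any two such structures, with $\gamma_\tau(x)$ in place of $l_{S^{-1}(x)}$ and with $\T$ the largest subcoalgebra on which $\gamma_\sigma=\gamma_\tau$.
\end{remarks}

\section{The structure of $\un X$}\label{str}

We keep the notation of Section \ref{glue}. A sub-Hopf algebra $K$ of $X$ gives a sub-Hopf algebra $\un K$ of $\un X$. The map $\omega$ below is a form of the Drinfeld map. Its equivariance and multiplicativity are familiar from the theory of braided groups \cite{ly,maj}; our concern is its kernel.

\begin{theorem}\label{struct}
Let $X$ be a sub-Hopf algebra of a CQT Hopf algebra $H$.
\begin{itemize}
\item[(i)] For every sub-Hopf algebra $K\subseteq X$, the algebra $\un X$ is left and right faithfully flat over $\un K$.
\item[(ii)] The map $K\mapsto K^+X$ is a bijection from the sub-Hopf algebras of $X$ to the ad-costable biideals of $\un X$. If $U$ separates the points of $X$, these are all the biideals of $\un X$ in $\YD$.
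\item[(iii)] The map $\omega:\un X\to H_{X,X}$, $\omega(x)=l_{S^{-2}(x_2)}r_{x_1}$, is an algebra map with kernel $(X\cap\T)^+X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Write $D_X=D(U\cop,X)$, and similarly for $K$. As left $D_K$-modules, $D_X\cong D_K\ot_KX$. So $D_X$ is left faithfully flat over $D_K$ by Theorem \ref{ff}. Since $D_K\cong\un K\ot U$ is free over $\un K$, the left $\un K$-module $D_X\cong\un X\ot U$ is faithfully flat. Hence so is $\un X$. For the right side use $D_X\cong X\ot_KD_K$ and $D_X\cong U\ot\un X$.

(ii) By (\ref{yd}), ad-costable subspaces are Yetter-Drinfeld submodules, and the converse holds when $U$ separates points. Let $I$ be ad-costable, and in this paragraph write $\ad(x)=x\0\ot x\1$. By (\ref{xi}), $I\cdot X=IX$. Formula (\ref{mul}) and relation (\ref{cqt}) for $\tau$ give
\[
x\cdot y=\tau(y_3,Sx_1)\tau(y_1,x_2)\,y_2x_3=\tau(S^{-1}(y\1),x_1)\,y\0x_2,
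\]
so $X\cdot I\subseteq IX$. Thus $I$ is an ideal of $\un X$ exactly when it is a right ideal of $X$. By (\ref{com}), $\un\Delta$ is $\Delta$ followed by $x\ot y\mapsto\tau^{-1}(y\1,x\1)x\0\ot y\0$. This operator and its inverse preserve $I\ot X+X\ot I$. So $I$ is a coideal of $\un X$ exactly when it is a coideal of $X$. Now apply Theorem \ref{bij}.

(iii) The multiplication of $\un X$ does not depend on $U$, so take $U=H_{X,X}$. Then $\omega(x)=\gamma_\tau(S^{-1}x_2)\gamma_\sigma(x_1)$ is the composite of $\theta:\un X\to D_X$ with the projection defined by $\gamma_\sigma$. Hence it is an algebra map. For the original product we have $\omega(xy)=\gamma_\tau(S^{-1}y_2)\omega(x)\gamma_\sigma(y_1)$, so $I=\Ker\omega$ is a right ideal of $X$.

Put $l'_h=\tau(-,h)$ and $b_h=l_{h_2}l'_{S(h_1)}\in H^0$. Then $b_h(x)=\omega(x)(h)$, so $I$ is the annihilator in $X$ of $B=\{b_h\mid h\in H\}$. From (\ref{cqt}) for $\sigma$ and for $\tau$ we get
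\begin{align*}
S(x_1)\sigma(x_2,h)&=\sigma(x_1,h_2)\,S(h_3)S(x_2)S^2(h_1),\\
\tau(x_1,Sh)x_2&=S(h_3)x_1S^2(h_1)\,\tau(x_2,Sh_2)
\end{align*}
for all $x,h\in H$. Substituting these in $S(x_1)\sigma(x_2,h_2)\tau(x_3,Sh_1)x_4$ yields
\[
b_h(x_2)\,S(x_1)x_3=b_{h_2}(x)\,S(h_3)S^2(h_1).
\]
Therefore $I$ is ad-costable, and $S(m_1)\,b\,m_2\in B$ for all $b\in B$ and $m\in H^0$. Since $l$ and $l'$ are coalgebra maps which reverse products, $l_{g_2}b_hl'_{S(g_1)}=b_{hg}$. Hence, for $b\in B$,
\[
b\,b_g=l_{g_2}\big(S(l_{g_3})\,b\,l_{g_4}\big)l'_{S(g_1)}\in B .
\]
So $B$ is a unital subalgebra, and its annihilator $I$ is a coideal. Finally, $\omega(x)=\va(x)\va$ for all $x$ in a subcoalgebra if and only if $\gamma_\sigma=\gamma_\tau$ on that subcoalgebra. By Theorem \ref{bij}, $I=(X\cap\T)^+X$.
\end{proof}

Recall that $H$ is called \emph{factorizable} if the form $\Omega(h,g)=\sigma(g_1,h_1)\sigma(h_2,g_2)$ is nondegenerate.

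\begin{corollary}
The left and right radicals of $\Omega$ are $\T^+H$ and $H\T^+$. In particular, a CQT Hopf algebra is factorizable if and only if $\T=k$.
\end{corollary}

\begin{proof}
Replacing $\sigma$ by $\tau$ interchanges the two forms and leaves $\T$ unchanged. The corresponding map $\omega'$ for $X=H$ satisfies $\omega'(Sg)(h)=\Omega(h,g)$. By Theorem \ref{struct}(iii), the right radical is $S^{-1}(\T^+H)=H\T^+$. For the left radical use $\Omega(Sh,Sg)=\Omega(g,h)$.
\end{proof}

\section{Examples from ${\rm SL}_q(N)$}\label{ex}

Let $N\geq2$, $q^2\neq1$ and $\zeta^N=q^{-1}$ in $k$. Give $G={\rm SL}_q(N)$, with generators $x_{ij}$, its usual CQT structure as in \cite[Section 6]{bb}. The braiding on $k^N\ot k^N$ is $\zeta c_0$, where $c_0$ is not a scalar and $c_0^2=(q-q^{-1})c_0+1$.

\begin{example}
Take $H=A=X=G$. It is noted in \cite[Remarks 4.11]{bb} that condition (b) of Theorem \ref{main}(ii) fails here. The condition in part (i) fails too. Otherwise, by (\ref{cc}), $\beta$ would act as a scalar on $k^N\ot k^N$. But it acts as $\zeta^2c_0^2$ conjugated by the flip, which is not a scalar.
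\end{example}

\begin{example}
Let $H=G\ot G\ot k[t^{\pm1}]$ with the tensor product CQT structure, where $t$ is grouplike and $\sigma(t,t)=p\in k^\times$. Grade $G$ by $\mathbb Z/N\mathbb Z$ with $\deg x_{ij}=\ov1$. The homogeneous components are subcoalgebras, and
\[
A=\bigoplus_{n\in\mathbb Z}G_{\ov n}\ot1\ot t^n,\qquad
X=\bigoplus_{n\in\mathbb Z}1\ot G_{\ov n}\ot t^n
\]
are sub-Hopf algebras. Their intersection is $Z=k[t^{\pm N}]$, so $Z_\ad=k$. By Theorem \ref{main}(i), the braided Hopf algebra $\un{AX}\cong\un A\ot_{\un Z}\un X$ exists for every $p$.

The characters $\gamma_\sigma(t^N)$ and $\gamma_\tau(t^N)$ are trivial on $G\ot G$, and take the values $p^N$ and $p^{-N}$ at $t$. So the two projections extend to $D(U\cop,AX)$ exactly when $p^{2N}=1$. For every other $p$, the product $AX$ is a braided Hopf algebra containing $\un A$ and $\un X$, although the map $ax\mapsto r_al_{S^{-1}(x)}$ does not exist.
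\end{example}

\end{document}
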